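\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Pp}[1]{\mathbf{P}^{#1}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{The number of endomorphisms of $\Pp n$ over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce a weighted sieve for counting morphisms between projective
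spaces over $\Fq$. It shows that the first deviation from the expected
number is a trace of Frobenius on cusp forms of level one. As a
consequence, for all but finitely many pairs $(n,d)$ with $n\geq2$ and
$d\geq5$, the number of endomorphisms of $\Pp n$ of degree $d$ is not a
polynomial in $q$.
\end{abstract}

\tableofcontents

\section{Introduction and results}

In this paper we study the number of points over finite fields of the
space $\Hom_d(\Pp n,\Pp N)$ of morphisms $\Pp n\to\Pp N$ given by forms of
degree $d$, where $n\leq N$. For $n=N$ this is the complement of the
resultant hypersurface. Its quotient by conjugation is the moduli space
$\mathrm M_d^n$ of dynamical systems of degree $d$ on $\Pp n$ (see
\cite{Levy}).

The case $n=1$ is well understood. The topology of the space was studied by
Segal in \cite{Segal}, and its number of points over $\Fq$ is a polynomial
in $q$ for every $d$ (see for instance \cite{FW}). For $n\geq2$, Mostovoy
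proved in \cite{Mos1}, \cite{Mos2} that the homology agrees with that of the
space of continuous maps, in a range of degrees that grows with $d$. The
arithmetic counterpart of this is the principle that different closed
points behave independently (see \cite{Poonen}, \cite{BK}). It predicts
that the probability $P(q)$ that $N+1$ forms of degree $d$ over $\Fq$ have
no common zero in $\Pp n(\overline{\mathbf F}_q)$ is close to
$$\Pi(q):=\prod_{i=0}^n(1-q^{i-N-1}).$$
These results concern the stable part of the count, and they leave open
whether the count itself is a polynomial when $n\geq2$. We show that in
general it is not.

Our hypothesis will be that $2\leq n\leq N$, $d\geq5$ and
\begin{equation}\label{range}
\begin{cases}(2N-3)(d-4)\geq49&\text{if $d$ is odd,}\\
(2N-3)(d-5)\geq53&\text{if $d$ is even.}\end{cases}
\end{equation}
Condition \eqref{range} holds as soon as $N\geq28$ or $d\geq57$. Hence it
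excludes only finitely many triples $(n,N,d)$ with $d\geq5$.

\begin{theorem}\label{mainthm}
Assume \eqref{range}. The number of $\Fq$-points of $\Hom_d(\Pp n,\Pp N)$
is not a polynomial in $q$, even if $q$ is restricted to the powers of a
single sufficiently large prime. The rational cohomology of the complex
variety $\Hom_d(\Pp n,\Pp N)$ is not of Tate type. For $n=N$, both
statements also hold for $\mathrm M^n_d$.
\end{theorem}

Theorem~\ref{mainthm} follows from the determination of the leading term of
$P-\Pi$. For a prime power $q=p^r$ and an even integer $k$, we put
$$\sigma_k(q):=\sum_f(\alpha_f^r+\bar\alpha_f^r).$$
Here $f$ runs over the normalized cuspidal eigenforms of weight $k$ for
$\mathrm{SL}_2(\Z)$, and $\alpha_f,\bar\alpha_f$ are the roots of
$t^2-a_p(f)t+p^{k-1}$. Thus $\sigma_k(p)$ is the trace of the Hecke operator
$T_p$. By \cite{Del1} and \cite{Del2} we have $\abs{\alpha_f}=p^{(k-1)/2}$.

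\begin{theorem}\label{second}
Assume \eqref{range}, and set
$$(k,e):=\begin{cases}
\bigl(3d+1,\ (3d-1)(N+1)-3n-2\bigr)&\text{if $d$ is odd,}\\
\bigl(3d,\ 3d(N+1)-3n-3\bigr)&\text{if $d$ is even.}\end{cases}$$
Then, outside a finite set of characteristics,
$$P(q)=\Pi(q)-(-1)^d\sigma_k(q)\,q^{-e}+O\bigl(q^{k/2-1-e}\bigr).$$
\end{theorem}

For instance, for quintic endomorphisms of $\Pp{26}$ we find
$$P(q)=\prod_{i=1}^{27}(1-q^{-i})+\sigma_{16}(q)\,q^{-298}+O(q^{-291}).$$
We do not decide the question of polynomiality for $d=2,3,4$, nor for the
finitely many triples excluded by \eqref{range}.

The proof combines two ingredients. The first is a sieve over the
Frobenius-stable finite sets of common zeros. Bergstr\"om and Tommasi
\cite{BT} count non-singular plane quartics by truncating a sieve of this
kind and correcting it on the degenerate curves. Here, instead of
truncating, we give each finite set a weight that measures its failure to
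impose independent conditions. This attaches to a zero locus a value of the
Tutte polynomial of its Veronese matroid, in the spirit of the critical
problem of Crapo and Rota \cite{CR}. The average of this value is exactly
$\Pi(q)$, and it vanishes on most non-empty zero loci, including lines and
conics. The main remaining contribution comes from plane cubics. Traces of
Hecke operators have been obtained from plane cubics before, by Kaplan
\cite{Kaplan}, in the weight enumerators of Reed--Muller codes of order
three and their duals.

The second ingredient is an estimate, uniform in $n$, for the dimension of
the families of all more complicated zero loci. It rests on the geometry of
Cayley--Bacharach sets. That small sets of this kind lie on curves of low
degree is known from the work of Lopez and Pirola \cite{LP} and of Picoco
\cite{Picoco}. Banerjee \cite{Ban} used a result of this type to bound
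error terms for complements of discriminants.

The paper is organized as follows. In Section~\ref{sieve} we set up the
sieve and deduce Theorem~\ref{second} from three propositions. In
Section~\ref{weights} we derive Theorem~\ref{mainthm}. The two propositions
about curves of degree at most three are proved in Section~\ref{small}, and
the estimate of the remaining terms in Section~\ref{large}.

\subsection*{Notation}
We fix $n,N,d$ with $2\leq n\leq N$ and $d\geq5$. All implied constants
depend on these three integers only. We write $m:=N+1$ and $x:=q^{-m}$. The
space of forms of degree $j$ on $\Pp n$ is denoted by $S_j$, and
$D:=\dim S_d$.

Points are geometric points. For a subset or subscheme $Y\subset\Pp n$, we
denote by $h_Y(j)$ the number of conditions it imposes on $S_j$, and we put
$h(Y):=h_Y(d)$. If $Z$ is a finite set, then $\nu(Z):=\abs Z-h(Z)$, and $2Z$
is the first infinitesimal neighbourhood of $Z$. Curves are reduced and of
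pure dimension one, but may be reducible or disconnected.

A \emph{configuration} is a finite Frobenius-stable set
$Z\subset\Pp n(\overline{\mathbf F}_q)$. If it consists of $r$ orbits, we put
$\mu(Z):=(-1)^r$. The zeta function of a locally closed subvariety $Y$
defined over $\Fq$ then satisfies
$$\zeta_Y(t)^{-1}=\sum_{Z\subset Y}\mu(Z)t^{\abs Z}.$$

For $F\in S_d^m$ we denote by $X_F$ the set of common zeros. If $f$ is a
function of this set, $\av f$ is the average of $f(X_F)$ over all
$F\in S_d^m(\Fq)$.

\section{The weighted sieve}\label{sieve}

\subsection{Circuits}\label{circuits}
We use the language of matroids for the Veronese embedding of degree $d$,
over any algebraically closed field. Choose a representing vector for each
point. A \emph{relation in degree $j$} on a finite set $Z$ is a family of
scalars $(\lambda_p)_{p\in Z}$ such that $\sum\lambda_p\xi(p)=0$ for all
$\xi\in S_j$.

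\begin{definition}
A finite set $Z$ is \emph{independent} if $\nu(Z)=0$. A \emph{circuit} is a
minimal set that is not independent. A \emph{flat} is the zero locus of a
set of forms of degree $d$. A \emph{basis} of a flat $X$ is a maximal
independent subset, and the \emph{core} $X^c$ is the union of all circuits
contained in $X$.
\end{definition}

A circuit carries a non-zero relation in degree $d$, unique up to scalars,
and all its coefficients are non-zero. A flat $X$ is determined by any of
its bases $B$. For each $y\in X\setminus B$ there is a unique circuit in
$B\cup\{y\}$. These are the \emph{fundamental circuits} of $B$, and their
union is $X^c$.

We call a curve \emph{small} if its degree is at most three. Such a curve
$\Gamma$ is a union of lines and conics, or an irreducible plane or twisted
cubic, and in each case its ideal sheaf is $3$-regular. In particular
$\Gamma$ is cut out by cubics, so it is a flat, and for every finite
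$Z\subset\Gamma$ and $j\geq2$ we have
\begin{equation}\label{nullity}
\abs Z-h_Z(j)=\dim H^1(\Gamma,\mathcal I_{Z/\Gamma}(j)).
\end{equation}
Moreover, $H^1(\Gamma,\mathcal O_\Gamma)=0$ unless $\Gamma$ is a plane cubic.

\begin{definition}
A \emph{cubic section} is a set $C$ of $3d$ distinct points cut out on a
plane cubic $E\subset\Pp n$ by a form of degree $d$. A flat is \emph{simple}
if its core is empty, a small curve or a cubic section.
\end{definition}

A cubic section $C$ is a flat contained in the smooth locus of $E$. By the
Cayley--Bacharach theorem it is a circuit, so that $h(C)=3d-1$, whereas
$h(E)=3d$. Hence $C$ and $E$ are the only flats between $C$ and $E$. Since
$d>3$, every cubic form that vanishes on $C$ vanishes on $E$. Thus $E$ is
the only small curve containing $C$.

\subsection{The weight}
\begin{definition}
The \emph{weight} of a flat $X$ defined over $\Fq$ is
$$\psi(X):=\sum_{Z\subset X}\mu(Z)x^{\nu(Z)},$$
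where $Z$ runs over all configurations in $X$.
\end{definition}

There are $O(q^{nj})$ configurations of size $j$ in $\Pp n$, uniformly in
$j$. As $\nu(Z)\geq\abs Z-D$ and $m>n$, the series converges absolutely.

\begin{lemma}\label{basic}
We have $\psi(\emptyset)=1$ and $\av\psi=\Pi(q)$. If $X\neq X^c$, then
$\psi(X)=0$.
\end{lemma}

\begin{proof}
A Frobenius-stable set $Y$ is contained in $X_F$ with probability
$x^{h(Y)}$. Therefore
$$\av\psi=\sum_{Z\subset\Pp n}\mu(Z)x^{\nu(Z)+h(Z)}
=\zeta_{\Pp n}(x)^{-1}=\Pi(q).$$
Let $O$ be a Frobenius orbit in $X\setminus X^c$. For every configuration
$Z\subset X\setminus O$ we have $\nu(Z\cup O)=\nu(Z)$ and
$\mu(Z\cup O)=-\mu(Z)$. Thus the terms of $\psi(X)$ cancel in pairs.
\end{proof}

\begin{example}
The lemma also holds for $n=1$. In this case the only non-empty flat that
equals its core is $\Pp1$. Since $\nu(Z)$ depends only on $\abs Z$ and
$\zeta_{\Pp1}(t)^{-1}=1-(q+1)t+qt^2$, its weight is zero. We recover the
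classical equality $P(q)=\Pi(q)$.
\end{example}

Next, we define a second function, which accounts for the plane cubics and
whose average can again be computed. Let $\Gamma$ be a plane cubic or a
cubic section defined over $\Fq$, and let $E_\Gamma$ be the plane cubic
containing it. For a cubic section $C$ and a plane cubic $E$ we put
$$c(C):=\psi(C),\qquad c(E):=\psi(E)-\sum_{C\subset E}\psi(C),$$
where the sum is over the cubic sections of $E$ defined over $\Fq$. We set
\begin{equation}\label{phi}
\varphi(X):=\sum_{\Gamma\subset X}c(\Gamma)
\sum_{Z\subset X\setminus E_\Gamma}\mu(Z)\,
x^{\abs Z+h(\Gamma)-h(\Gamma\cup Z)}.
\end{equation}

\begin{lemma}\label{agree}
If $X$ is a simple flat over $\Fq$ that contains a plane cubic or a cubic
section defined over $\Fq$, then $\varphi(X)=\psi(X)$.
\end{lemma}

\begin{proof}
Every $\Gamma$ occurring in \eqref{phi} lies in $X^c$. By the remarks at the
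end of Section~\ref{circuits}, the cubic $E=E_\Gamma$ is the same for all of
them, and $X^c=X\cap E$. Hence all exponents in \eqref{phi} are zero. If
$X\not\subset E$, the inner sums vanish, and so does $\psi(X)$ by
Lemma~\ref{basic}. If $X\subset E$, then $X$ is $E$ or a cubic section, and
$\varphi(X)=\sum_{\Gamma\subset X}c(\Gamma)=\psi(X)$.
\end{proof}

\subsection{The secondary term}
The following three results are proved in Sections~\ref{small}
and~\ref{large}.

\begin{proposition}\label{rational}
Let $\Gamma$ be a small curve over $\Fq$. If $\deg\Gamma\leq2$, then
$\psi(\Gamma)=0$. If $\deg\Gamma=3$ and $\Gamma$ is not contained in a plane,
then $\psi(\Gamma)=O(q^3)$. The probability that $X_F$ is a curve of the
latter kind is $O(q^{4n}x^{3d+1})$.
\end{proposition}

\begin{proposition}\label{cubics}
With $k$ and $e$ as in Theorem~\ref{second}, we have
$$\av\varphi=(-1)^d\sigma_k(q)\,q^{-e}+O\bigl(q^{k/2-1-e}\bigr).$$
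\end{proposition}

\begin{proposition}\label{error}
Let $T:=(4d-5)N-3n-21$. Outside a finite set of characteristics, the tuples
$F$ for which $X_F$ is not simple contribute $O(q^{-T})$ to each of
$\av{\abs\psi}$ and $\av{\abs\varphi}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $X$ be a simple flat over $\Fq$ that is not a non-planar curve of degree
three. By Lemmas~\ref{basic} and~\ref{agree} and
Proposition~\ref{rational}, the difference $\psi(X)-\varphi(X)$ equals $1$ if
$X$ is empty and $0$ otherwise. On non-planar curves of degree three,
$\varphi$ vanishes. Taking averages, we get
$$P(q)=\Pi(q)-\av\varphi+O(q^{4n+3}x^{3d+1})+O(q^{-T}).$$
The first error term is $O(q^{-e})$, because $q^nx<1$. Condition
\eqref{range} is equivalent to $T\geq e-k/2+1$. We conclude by
Proposition~\ref{cubics}.
\end{proof}

\section{From the secondary term to cohomology}\label{weights}

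\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $Y$ be $\Hom_d(\Pp n,\Pp N)$ or, when $n=N$, the space $\mathrm M_d^n$.
The first has $q^{mD}P(q)/(q-1)$ points. The second is a geometric quotient
of the first by $\PGL_{n+1}$, with finite stabilizers (\cite{Levy}). By
Lang's theorem, its number of points is obtained by dividing further by
$\abs{\PGL_{n+1}(\Fq)}$. In both cases, Theorem~\ref{second} gives
\begin{equation}\label{count}
\abs{Y(\Fq)}=R(q)-(-1)^d\sigma_k(q)\,q^{\dim Y-e}
+O\bigl(q^{\dim Y-e+k/2-1}\bigr)
\end{equation}
for a polynomial $R$.

Fix a large prime $p$ and let $q=p^r$. The Lefschetz trace formula writes
$\abs{Y(\Fq)}$ as an integral linear combination of $r$th powers of
eigenvalues of Frobenius. If $\alpha_1,\dots,\alpha_s$ are distinct complex
numbers and $\sum n_i\alpha_i^r=O(\rho^r)$, then $n_i=0$ whenever
$\abs{\alpha_i}>\rho$. Hence \eqref{count} shows that the eigenvalues of the
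odd weight
$$w=2(\dim Y-e)+k-1$$
occur with total multiplicity $\pm2$ times the dimension of the space of
cusp forms of weight $k$. This is non-zero, because $k$ is even and at least
$16$. A polynomial in $p^r$ involves only even weights, which proves the
first claim.

For all but finitely many $p$, this multiplicity equals
$\sum_i(-1)^i\dim\mathrm{Gr}^W_wH^i_c(Y(\C);\Q)$ (see \cite{Del3}). Thus the
cohomology with compact support has a non-zero graded piece of odd weight.
As $Y(\C)$ satisfies rational Poincar\'e duality, so does the ordinary
cohomology.
\end{proof}

\section{Curves of degree at most three}\label{small}

\subsection{Curves of genus zero}

We first note that a general hyperplane section gives, for any curve
$\Gamma$ and any $j\geq1$,
\begin{equation}\label{growth}
h_\Gamma(j)-h_\Gamma(j-1)\geq\min\{j+1,\deg\Gamma\}.
\end{equation}
We also need a count of parameters. In $\Pp s$, lines, conics, plane cubics
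and twisted cubics depend on $2s-2$, $3s-1$, $3s+3$ and $4s$ parameters
respectively. Hence the curves of degree $a$ in $\Pp n$ that span an
$s$-plane and have only small components form a family of dimension at most
\begin{equation}\label{params}
(s+1)(n-s)+\begin{cases}3a&\text{if }s=2,\\
(2s-2)a&\text{if }s\geq3.\end{cases}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{rational}]
On the curves in question, a line bundle is determined by its multidegree.
By \eqref{nullity}, $\nu(Z)$ therefore depends only on the \emph{type} of
$Z$, by which we mean the set of singular points in $Z$ together with the
number of its other points on each component. The smooth locus of $\Gamma$
is a disjoint union of projective lines with at most two points removed.
For each Frobenius orbit of these, consider the inverse zeta function of
one member over its field of definition $\mathbf F_Q$. It is one of
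\begin{equation}\label{zetas}
(1-t)(1-Qt),\qquad 1-Qt,\qquad\frac{1-Qt}{1-\epsilon t},
\end{equation}
where $\epsilon=1$ if the two missing points are rational over
$\mathbf F_Q$, and $\epsilon=-1$ if they are conjugate. Up to sign, the sum
of $\mu(Z)$ over a given type is a product of coefficients of these series,
one for each orbit. It is thus $O(q^3)$, uniformly in the type. Since
$\nu(Z)\geq\abs Z-D$, we get $\psi(\Gamma)=O(q^3)$.

If $\deg\Gamma\leq2$, only the first two series occur. The types that
contribute then have at most four points, and so $\nu=0$ for them. Hence
$\psi(\Gamma)$ is the value at $t=1$ of the polynomial
$\zeta_\Gamma(t)^{-1}$. This polynomial is divisible by $1-t$, the factor
coming from the node if there is one.

A curve of degree three that spans an $s$-plane has $h\geq s+1+3(d-1)$, by
\eqref{growth}. If $s\geq3$, it depends on at most $(s+1)n$ parameters, by
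\eqref{params}. So $X_F$ is such a curve with probability
$O((q^nx)^{s+1}x^{3d-3})$, and this is $O(q^{4n}x^{3d+1})$.
\end{proof}

\subsection{Plane cubics}

For a plane cubic $E\subset\Pp n$ over $\Fq$, let $s(E):=\sum\mu(C)$, where
$C$ runs over the cubic sections of $E$ defined over $\Fq$. Since $C$ is a
circuit, we have $\psi(C)=(x-1)\mu(C)$. As in Lemma~\ref{basic}, the term of
\eqref{phi} indexed by $\Gamma$ has average
$c(\Gamma)x^{h(\Gamma)}\zeta_{\Pp n\setminus E_\Gamma}(x)^{-1}$. It follows
that
\begin{equation}\label{avphi}
\av\varphi=\Pi(q)\,x^{3d-1}\sum_E\tau(E),\qquad
\tau(E):=\zeta_E(x)\bigl(x\psi(E)-(1-x)^2s(E)\bigr).
\end{equation}

\begin{lemma}\label{equi}
Fix a non-zero Frobenius-stable multidegree on $E$. The sum of $\mu(Z)$ over
the configurations in the smooth locus of $E$ that lie in a given divisor
class of this multidegree does not depend on the class.
\end{lemma}

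\begin{proof}
Let $G:=\Pic^0(E)$. We work in the completed monoid ring of the classes in
$\Pic(E)$ of non-negative multidegree. The series invariant under
translation by $G(\Fq)$ form an ideal $\mathfrak a$. The series
$\sum\mu(Z)[Z]$ is the inverse of the sum of the classes of all effective
divisors on the smooth locus. It is therefore enough to show that the latter
sum is congruent to $1$ modulo $\mathfrak a$. For smooth $E$ this is the
Riemann--Roch theorem.

If $E$ is singular, the sum factors over the Frobenius orbits of components.
Take a component with field of definition $\mathbf F_Q$. Its normalization
is a projective line, on which the conductor is a divisor $\mathfrak m$ of
degree two, and $G$ is the generalized Jacobian of $(\Pp1,\mathfrak m)$. The
effective divisors of degree $j\geq1$ in a given class correspond to the
binary forms of degree $j$ with prescribed restriction to $\mathfrak m$.
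There are $Q^{j-1}$ of these, whatever the class. Since the norm
$G(\mathbf F_Q)\to G(\Fq)$ is surjective, each factor is congruent to $1$.
\end{proof}

Suppose that $E$ is smooth. Write $\zeta_E(t)=L(t)/((1-t)(1-qt))$ with
$L(t)=1-a_Et+qt^2$, and define $U_j=U_j(E)$ by $L(t)^{-1}=\sum_jU_jt^j$.

\begin{lemma}\label{smooth}
If $E$ is smooth, then $\tau(E)=U_{3d-1}-qxU_{3d-2}$.
\end{lemma}

\begin{proof}
Put $M:=3d$. We have $\zeta_E(t)^{-1}=1-\abs{E(\Fq)}\,t/L(t)$, so
Lemma~\ref{equi} gives $s(E)=-U_{M-1}$. By \eqref{nullity},
$\nu(Z)=\max\{0,\abs Z-M\}$, except that $\nu=1$ for cubic sections. The
coefficients of $\zeta_E(t)^{-1}$ up to degree $M$ add up to $U_M-qU_{M-1}$,
and $\sum_{j\geq0}U_{M+j}x^j=(U_M-qxU_{M-1})/L(x)$. Hence
\begin{align*}
\psi(E)&=(U_M-qU_{M-1})+(1-x)U_{M-1}
+\bigl(\zeta_E(x)^{-1}-1\bigr)(U_M-qxU_{M-1})\\
&=\zeta_E(x)^{-1}(U_M-qxU_{M-1})+(1-q)(1-x)U_{M-1}.
\end{align*}
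Substituting this in \eqref{avphi}, we find
$\tau(E)=x(U_M-qxU_{M-1})+L(x)U_{M-1}$. The recursion
$U_M=a_EU_{M-1}-qU_{M-2}$ finishes the proof.
\end{proof}

\begin{lemma}\label{singular}
If $E$ is singular, then $s(E)=O(q^2)$ and $\tau(E)=-s(E)+O(q^3x)$. If $d$
is even, the sum of $s(E)$ over all singular cubics in a given plane is
zero.
\end{lemma}

\begin{proof}
By \eqref{nullity}, $\nu(Z)$ depends only on the singular points in $Z$ and
on the divisor class of the rest. By Lemma~\ref{equi}, the sum of $\mu$ over
a class of non-zero multidegree is a product of coefficients of the series
\eqref{zetas}, divided by $\abs{G(\Fq)}$. This gives $s(E)=O(q^2)$, and
$\psi(E)=O(q^3)$ follows as in the proof of Proposition~\ref{rational}.
Since $\zeta_E(x)=1+O(qx)$, the first claim is proved.

Let $d$ be even. If $E$ has a singularity other than a node, all the series
involved have the form $1-Qt$, and $s(E)=0$. For $j>0$ even, the coefficient
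of $t^j$ in $(1-Qt)/(1-\epsilon t)$ is $1-\epsilon Q$. This gives the values
of $s(E)$ in Table~\ref{tab}, whose last column adds up to zero.
\end{proof}

\begin{table}[ht]
\caption{\label{tab}Nodal cubics in $\Pp2$, for $d$ even. The number of
curves of each type is given as a multiple of $\abs{\PGL_3(\Fq)}$.}
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
Type&$\abs{G(\Fq)}$&$s(E)$&Number&Product\\\hline
Irreducible, split node&$q-1$&$-1$&$1/2$&$-1/2$\\\hline
Irreducible, non-split node&$q+1$&$1$&$1/2$&$1/2$\\\hline
Conic and line, rational nodes&$q-1$&$q-1$&$1/(2(q-1))$&$1/2$\\\hline
Conic and line, conjugate nodes&$q+1$&$q+1$&$1/(2(q+1))$&$1/2$\\\hline
Three rational lines&$q-1$&$-(q-1)^2$&$1/(6(q-1)^2)$&$-1/6$\\\hline
One rational, two conjugate lines&$q+1$&$1-q^2$&$1/(2(q^2-1))$&$-1/2$\\\hline
Three conjugate lines&$q-1$&$-(q^2+q+1)$&$1/(3(q^2+q+1))$&$-1/3$\\\hline
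\end{tabular}
\end{center}
\end{table}

For the smooth cubics we use the Eichler--Selberg trace formula, in the
following geometric form.

\begin{theorem}[\cite{Birch}, \cite{Del1}]\label{ES}
For $j\geq1$, the sum over the isomorphism classes of elliptic curves over
$\Fq$ satisfies
$$\sum_{[E]}\frac{U_j(E)}{\abs{\Aut(E)}}=
\begin{cases}-1-\sigma_{j+2}(q)&\text{if $j$ is even,}\\
0&\text{if $j$ is odd.}\end{cases}$$
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{cubics}]
An elliptic curve $E$ has $\abs{E(\Fq)}\,\abs{\PGL_3(\Fq)}$ embeddings as a
cubic in $\Pp2$, and each image arises from $\abs{E(\Fq)}\,\abs{\Aut(E)}$ of
them. Every smooth cubic over $\Fq$ is such an image. Let $\gamma$ be
$\abs{\PGL_3(\Fq)}$ times the number of planes in $\Pp n$ over $\Fq$, so that
$\gamma=q^{3n+2}(1+O(q^{-1}))$. By Lemma~\ref{smooth} and Theorem~\ref{ES},
the smooth cubics contribute to \eqref{avphi} the amount
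$$-\Pi(q)\gamma\,x^{3d-1}(1+\sigma_{3d+1}(q))\quad(d\text{ odd}),\qquad
\Pi(q)\gamma\,qx^{3d}(1+\sigma_{3d}(q))\quad(d\text{ even}).$$
In both cases this is $(-1)^d\sigma_k(q)q^{-e}+O(q^{k/2-1-e})$.

There are $O(q^{3n+2})$ singular plane cubics in $\Pp n$. By
Lemma~\ref{singular} they contribute $O(q^{3n+4}x^{3d-1})$ if $d$ is odd, and
$O(q^{3n+5}x^{3d})$ if $d$ is even. Both bounds are $O(q^{2-e})$.
\end{proof}

\section{Flats that are not simple}\label{large}

Until Section~\ref{conclusion} we work over an algebraically closed field
of characteristic zero. A circuit is called \emph{small} if it lies on a
small curve, and \emph{large} otherwise.

\subsection{Small circuits}

\begin{lemma}\label{smallcirc}
Let $C$ be a small circuit, and let $\Gamma_C$ be a curve of least degree
containing it. Then either $h(C)=h(\Gamma_C)$, or $\Gamma_C$ is a plane cubic
and $C$ is a cubic section of it.
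\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_C$ and $\mathcal I=\mathcal I_{C/\Gamma}$. By
\eqref{nullity} and Serre duality, the relation on $C$ corresponds to a
homomorphism $\eta:\mathcal I(d)\to\omega_\Gamma$. The coefficient at $p$ is
the image of $\eta$ in $\Ext^1(\mathcal O_p(d),\omega_\Gamma)$. Thus the
support of $\eta$ is a subcurve containing $C$, and by minimality it is all
of $\Gamma$. Hence $\eta$ is injective, and it embeds $H^0(\mathcal I(d))$
into $H^0(\omega_\Gamma)$.

If $h(C)<h(\Gamma)$, there is a non-zero $\xi\in H^0(\mathcal I(d))$. Then
$\Gamma$ must be a plane cubic, and $\eta(\xi)$ generates
$\omega_\Gamma\cong\mathcal O_\Gamma$. So $\xi$ generates $\mathcal I(d)$,
which means that $C$ is a cubic section.
\end{proof}

\subsection{Cayley--Bacharach sets in the plane}

For a zero-dimensional subscheme $Y\subset\Pp2$, put
$\Delta(j):=h_Y(j)-h_Y(j-1)$. Recall that $\Delta$ is positive until $h_Y$
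reaches the length of $Y$, and that it is non-increasing from $j$ on if
$\Delta(j)\leq j$. We use the following result of Davis.

\begin{theorem}[\cite{Davis}; see also \cite{BGM}]\label{davis}
If $\Delta(i)=\Delta(i+1)=b$ with $0<b\leq i$, then the forms of degrees $i$
and $i+1$ in the saturated ideal $I_Y$ have a common factor of degree $b$.
\end{theorem}

\begin{lemma}\label{plane}
Let $Z\subset\Pp2$ be a finite set that lies on no cubic, and that carries a
relation $\lambda$ in degree $d$ with all coefficients non-zero. Then
$$h_Z(d-1)\geq4d-7,\qquad h_Z(d)\geq4d-5,\qquad h_{2Z}(d)\geq8d-35.$$
\end{lemma}

\begin{proof}
Let $(Y,\delta,a)$ be $(Z,d,4)$ or $(2Z,d+1,8)$. We claim the following.
\begin{itemize}
\item[(i)] No non-zero form of degree less than $a$ lies in $I_Y$.
\item[(ii)] If $g\notin I_Y$ has degree $b$, the scheme defined by $(I_Y:g)$
does not impose independent conditions in degree $\delta-b$.
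\end{itemize}
For $Y=Z$, (i) is the hypothesis, and (ii) follows from the relation
$(\lambda_pg(p))$.

For $Y=2Z$, we have $\sum\lambda_p\partial_v(g\xi)(p)=0$ for every constant
vector field $v$ and every form $\xi$ of degree $d+1-b$. If $g\notin I_{2Z}$
and $v$ is general, this is a non-zero linear functional on the sections
over the residual scheme. This proves (ii). For (i), suppose that
$g\in I_{2Z}$ is non-zero of degree at most $7$. Let $u$ be the product of
its distinct multiple factors, of degree $b\leq3$, and let $w$ be the
product of its simple factors, of degree $t\leq7-2b$. The points of $Z$
where $u\neq0$ form a non-empty set of singular points of the curve $w=0$,
and they carry a non-zero relation in degree $d-b\geq t-2$. But the singular
points of a reduced plane curve of degree $t$ impose independent conditions
in all degrees $j\geq t-2$. Indeed, this holds for the adjoint conditions,
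because $H^1(\omega(j-t+3))$ vanishes on the normalization. This
contradiction proves (i).

We now show that
\begin{equation}\label{delta}
\Delta(j)\geq\min\{j+1,\ a,\ \delta+2-j\}\qquad(0\leq j\leq\delta+1).
\end{equation}
Suppose that this fails for some $j$. Then
$\Delta(j),\dots,\Delta(\delta+1)$ is a non-increasing sequence with more
than $\Delta(j)$ terms. Its last term is positive, by (ii) with $g=1$. Hence
$\Delta(i)=\Delta(i+1)=b$ for some $i\leq\delta$ and some $b$ with
$0<b\leq\min\{i,a-1\}$. Let $g$ be the common factor given by
Theorem~\ref{davis}, and let $R$ be the residual scheme. We have
$(I_Y)_t=g\,(I_R)_{t-b}$ for $t=i,i+1$, and so
$$h_R(i+1-b)-h_R(i-b)=\Delta(i+1)-b=0.$$
Thus $R$ imposes independent conditions in degree $i-b\leq\delta-b$. This
contradicts (i) and (ii).

The right-hand sides of \eqref{delta} add up to at least $a(\delta+3-a)$, and
the last two of them are $2$ and $1$. The three inequalities follow.
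\end{proof}

\subsection{Projections of large circuits}

\begin{lemma}\label{lift}
Let $A\subset\Pp n$ be a finite set whose general projection to $\Pp2$ lies
on an irreducible curve of degree $b\in\{2,3\}$. If $\abs A>b(2b-1)$, then
$A$ lies on a curve of degree $b$.
\end{lemma}

\begin{proof}
Let $\ell=(\ell_0,\ell_1,\ell_2)$ be general linear forms. The curve $\Gamma$
containing $\ell(A)$ is unique, so its equation $g$ can be chosen to depend
regularly on $\ell$ in an open set. Denote the partial derivatives of $g$ by
$g_i$. Fix a linear form $u$, replace $\ell_i$ by $\ell_i+\varepsilon u$, and
differentiate the identity $g(\ell)|_A=0$. We get
$$u\,g_i(\ell)+G_i(\ell)=0\quad\text{on }A,$$
where the form $G_i$ of degree $b$ is the derivative of $g$ with respect to
$\varepsilon$. The forms $G_ig_j-G_jg_i$ have degree $2b-1$ and vanish on
$\ell(A)$, hence on $\Gamma$. So the quotients $-G_i/g_i$ define a single
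rational section $\tilde u$ of $\mathcal O_\Gamma(1)$. It is regular on the
smooth locus, where it agrees with $u$ at the points of $A$.

Suppose that $\Gamma$ is a singular cubic. Nodal cubic forms make up one
orbit of $\mathrm{GL}_3$, and so do cuspidal ones. Since $\ell$ is general,
$G_i$ is tangent to this orbit, and so it lies in the ideal $(g_0,g_1,g_2)$.
On each branch through the singular point, choose $i$ such that $g_i$
vanishes to the least order. This shows that $\tilde u$ is regular on the
normalization.

Complete $\ell$ to a basis $\ell_0,\ell_1,\ell_2,u_3,\dots,u_n$ of $S_1$. The
sections $\ell_i$ and $\tilde u_j$ map the normalization of $\Gamma$ onto an
irreducible curve $\tilde\Gamma\subset\Pp n$ of degree $b$, which contains
all points of $A$ with at most one exception. As $\abs A-1>b^2$, the general
projection of $\tilde\Gamma$ is the curve containing the projection of $A$.
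Hence $A\subset\tilde\Gamma$.
\end{proof}

\begin{lemma}\label{project}
The general projection to $\Pp2$ of a large circuit lies on no cubic.
\end{lemma}

\begin{proof}
Let $C$ be a circuit with relation $\lambda$. Suppose that its general
projection $Z=\ell(C)$ lies on a curve of degree at most three, and take such
a curve of least degree. We show that $C$ is small.

Consider a component of degree $b$. Multiplying $\lambda$ by the equation of
the other components, we see that the points of $Z$ on it carry a non-zero
relation in degree $d-3+b$. So there are at least $d$ of them if $b=1$, and
at least $2d$ if $b=2$. If $b=3$, there are at least $3d$ by
Lemma~\ref{smallcirc}, with equality only if $Z$ is a cubic section. We may
assume that the corresponding subsets of $C$ do not depend on the general
projection. For $b=1$ such a subset is collinear. For $b=2$, and for $b=3$
with $\abs Z>3d$, it lies on a curve of degree $b$ by Lemma~\ref{lift}.

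It remains to treat the case where $Z$ is a cubic section. By
\eqref{nullity}, its relations in degree $d-1$ then form a space of dimension
three, which is spanned by the $(\lambda_p\ell_i(p))$. For every linear form
$u$, the family $(\lambda_pu(p))$ is such a relation. Hence $C$ lies in a
plane, and so on a plane cubic.
\end{proof}

\begin{lemma}\label{largecirc}
A large circuit $C$ satisfies $h(C)\geq4d-5$ and $h(2C)\geq(4d-7)n-21$.
\end{lemma}

\begin{proof}
Choose general coordinates $z_0,\dots,z_n$, and let $Z$ be the image of $C$
under $(z_0:z_1:z_2)$. By Lemma~\ref{project}, we can apply
Lemma~\ref{plane} to $Z$. This gives $h(C)\geq h_Z(d)\geq4d-5$.

Consider the forms $g+\sum_{j\geq3}z_jg_j$ of degree $d$, where $g$ and the
$g_j$ involve only $z_0,z_1,z_2$. If such a form vanishes on $2C$, then all
$g_j$ vanish on $Z$, and they determine $g$ modulo $I_{2Z}$. Hence
\[h(2C)\geq(n-2)h_Z(d-1)+h_{2Z}(d)\geq(n-2)(4d-7)+8d-35.\qedhere\]
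\end{proof}

\subsection{The dimension estimate}

\begin{lemma}\label{dimension}
The ordered $j$-tuples of points that are bases of flats which are not
simple form a subset of $(\Pp n)^j$ of dimension at most $mj-T$.
\end{lemma}

\begin{proof}
Let $B$ be such a basis, of a flat $X$. We distinguish two cases.

Suppose first that some fundamental circuit $C$ of $B$ is large. Let
$r:=h(C)=\abs C-1$, so that $r\leq j$, and let $\lambda$ be the relation on
$C$. A tangent vector $(v_p)$ at $C$ to the locus of ordered circuits in
$(\Pp n)^{r+1}$ satisfies $\sum\lambda_p\,d\xi_p(v_p)=0$ for all $\xi\in S_d$
vanishing on $C$. As all $\lambda_p$ are non-zero, this imposes $h(2C)-r$
independent linear conditions. The other $j-r$ points of $B$ depend on at
most $n(j-r)$ parameters. By Lemma~\ref{largecirc}, the dimension $\beta$ of
any irreducible family of bases of this kind satisfies
\begin{align*}
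mj-\beta&\geq(m-n)j-n-r+(4d-7)n-21\\
&\geq(N-n)(4d-5)+(4d-8)n-21=T.
\end{align*}

Suppose next that all fundamental circuits $C$ are small. We claim that the
union $\Gamma$ of the curves $\Gamma_C$ is not contained in a small curve.
Otherwise, there are two possibilities. If no fundamental circuit is a cubic
section, then $\Gamma\subset X$ by Lemma~\ref{smallcirc}, and $X^c=\Gamma$. If
one of them is a cubic section $C$, then $\Gamma$ is a plane cubic, and
$X^c=X\cap\Gamma$ is $C$ or $\Gamma$. In either case $X$ would be simple.

We can therefore choose a minimal set of fundamental circuits whose curves
have a union $\Gamma'$ of degree at least four. By minimality,
$\deg\Gamma'\leq6$, and at most two of these circuits are cubic sections. Let
$W$ be the union of the circuits, and let $r:=h(W)=\abs{W\cap B}$. If
$\Gamma'$ spans an $s$-plane, then $s\geq2$, and Lemma~\ref{smallcirc} and
\eqref{growth} give
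$$r\geq h(\Gamma')-2\geq(s+1)+4d-7.$$
By \eqref{params}, $\Gamma'$ depends on at most $(s+1)n+18$ parameters. Since
$r$ points of $B$ lie on it, we have $\beta\leq(s+1)n+18+r+n(j-r)$. Thus
\begin{align*}
mj-\beta&\geq Nr-(s+1)n-18\\
&\geq(4d-7)N+(s+1)(N-n)-18\geq(4d-4)N-3n-18\geq T.\qedhere
\end{align*}
\end{proof}

\subsection{The error term}\label{conclusion}

We use two standard facts about a constructible family of finite type over
$\Z$. A member of dimension $\beta$ has $O(q^\beta)$ points over $\Fq$,
uniformly in the family. A bound for the dimension of the total space in
characteristic zero holds in all but finitely many characteristics. All
sets considered below belong to such families, by Chevalley's theorem.

\begin{proof}[Proof of Proposition~\ref{error}]
For a flat $X$, let $b(X)$ be the dimension of the set of its ordered bases.
We first show that
\begin{equation}\label{crude}
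\psi(X)=O(q^{b(X)}),\qquad\varphi(X)=O(q^{b(X)}).
\end{equation}
We treat both at once, by regarding $\psi(X)$ as a term of \eqref{phi} with
$\Gamma=E_\Gamma=\emptyset$ and $c(\Gamma)=1$. We have $b(\Gamma)=3d$ for a
plane cubic and $b(\Gamma)=0$ otherwise. The computations of
Section~\ref{small} show that $c(\Gamma)=O(q^{b(\Gamma)})$.

If $J$ is large in terms of $n,N,d$, the terms with $\abs Z>J$ add up to
$O(1)$, by the estimate that gave the convergence of $\psi$. So fix
$\abs Z\leq J$, whether $\Gamma$ is empty, a cubic section or a plane cubic,
and the exponent $\nu'=\abs Z+h(\Gamma)-h(\Gamma\cup Z)$. Any basis of
$\Gamma$ determines $\Gamma$. Together with all but $\nu'$ suitable points of
$Z$ it forms an independent set, which extends to a basis of $X$. Hence the
pairs $(\Gamma,Z)$ form a family of dimension at most
$b(X)-b(\Gamma)+n\nu'$. Their contribution is
$O(q^{b(X)}(q^nx)^{\nu'})$, and \eqref{crude} follows.

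Now consider the pairs $(F,B)$ such that $X_F$ is not simple and $B$ is an
ordered basis of $X_F$. The tuples $F$ that vanish on a given independent
$j$-tuple form a vector space of dimension $m(D-j)$. By
Lemma~\ref{dimension}, the set of pairs has dimension at most $mD-T$ in
characteristic zero, and hence in all but finitely many characteristics.
Therefore the tuples $F$ with $X_F$ not simple and $b(X_F)=b$ form a set of
dimension at most $mD-T-b$. We sum \eqref{crude} over their $\Fq$-points and
divide by $q^{mD}$ to obtain the proposition.
\end{proof}

\end{document}
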